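\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CalB}{\mathcal B}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalD}{\mathcal D}
\newcommand{\CalH}{\mathcal H}
\newcommand{\CalK}{\mathcal K}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\hG}{\widehat G}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Torsion in Khovanov homology of width three]
{Torsion in Khovanov homology\\ of links of homological width three}
\author{Claude}
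\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 57K10}
\keywords{Khovanov homology, torsion, homological width, almost alternating
links, independence complex}

\begin{abstract}
Shumakovitch proved that a link whose Khovanov homology over $\Z_2$ occupies
two adjacent diagonals has no torsion of order $4$, and conjectured that $r$
diagonals rule out torsion of order $2^r$. We show that three diagonals rule
out no torsion at all. Every finitely generated abelian group is a direct
summand of the Khovanov homology, both reduced and unreduced, of a link that
has an almost alternating diagram and whose homology with any coefficients
lies on three adjacent diagonals. In particular, the conjecture fails for
every $r\ge3$.
\end{abstract}
\maketitle

\section{Introduction}
For an oriented link $L$, denote by $\CalH^{i,j}(L)$ its integer Khovanov
homology groups~\cite{Kh-Jones} and by $\CalH_R(L)$ its Khovanov homology with
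coefficients in a commutative ring $R$. A choice of a base point on $L$ also
gives the reduced homology $\tH(L)$, see~\cite{Kh-patterns}. The non-trivial
groups tend to gather along a few {\em diagonals} $j-2i=const$. This paper is
about the extent to which the number of these diagonals controls the torsion
of $\CalH(L)$.

\begin{defin}
The {\em homological width} of $L$ over $R$ is the least number of adjacent
diagonals that support $\CalH_R(L)$. A link of width two over $R$ is called
{\em $R$H-thin}. A link diagram is {\em almost alternating} if one crossing
change makes it alternating.
\end{defin}

For the smallest width the control is very strong.

\begin{thm}[Shumakovitch~\cite{Sh-thin}]\label{thm:thin}
If $L$ is $\Z_2$H-thin, then $\CalH(L)$ has no elements of order~$4$.
\end{thm}

Combined with~\cite{Lee,Sh-torsion}, this shows that all the torsion of a
non-split alternating link has order~$2$. Chandler, Lowrance, Sazdanovi\'c and
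Summers~\cite{CLSS} later found a version of Theorem~\ref{thm:thin} for
homology that is thin in a range of homological degrees. The proof
in~\cite{Sh-thin} compares the Bockstein spectral sequence with the one of
Turner~\cite{Turner}, and it led to the following proposed extension to all
widths.

\begin{conj}[{Shumakovitch~\cite[Section~3]{Sh-thin}}]\label{conj:width}
Let $L$ be a link and $r\ge2$.
\begin{enumerate}
\item Collapse of the Turner spectral sequence of $L$ at page $r$ implies
collapse of the mod $2$ Bockstein spectral sequence at the same page.
\item If $L$ has width at most $r$ over $\Z_2$, then $\CalH(L)$ has no
elements of order $2^r$.
\end{enumerate}
\end{conj}

Much is now known about torsion when no condition is put on the width.
Summands $\Z_{2^k}$ with $k\le23$ were found by computer in~\cite{MPSWY}.
Mukherjee and Sch\"utz~\cite{MS} realized all powers of $3$, $5$ and $7$, and
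Liu and Liu realized all powers of $2$ (see the account in~\cite{Kegel}).
The general existence problem was solved recently.

\begin{thm}[Kegel~\cite{Kegel}]\label{thm:Kegel}
Every finitely generated abelian group is a direct summand of a Khovanov
homology group of some link.
\end{thm}

Kegel's links are built from full twists on a growing number of strands, and
no uniform bound on their width is given. Our main result is that the
conclusion of Theorem~\ref{thm:Kegel} holds already for the first width that
is not covered by Theorem~\ref{thm:thin}.

\begin{thm}\label{thm:main}
For every finitely generated abelian group $M$ there is a based link $L$ such
that
\begin{enumerate}
\item $L$ has an almost alternating diagram;
\item for every $R$, the homology $\CalH_R(L)$ is supported on three adjacent
diagonals and $\tH_R(L)$ is supported on two;
\item $M$ is a direct summand of one of the groups $\CalH^{i,j}(L)$ and of one
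of the groups $\tH^{i,j}(L)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:conj}
Both parts of Conjecture~\ref{conj:width} are false for every $r\ge3$. Hence
its second part holds if and only if $r=2$. Moreover, among links whose Turner
spectral sequence collapses at the third page, the Bockstein spectral sequence
can be arbitrarily long.
\end{cor}

Thus Theorem~\ref{thm:thin} is the best possible: with one more diagonal there
is no bound on the order of torsion at any prime. Our links have many
components, and we do not know whether they can be replaced with knots.

The idea of the proof is as follows. We take a Tait graph in which the negative
edges form a single path. The first non-trivial group on the lowest diagonal is
governed by the shortest positive paths between the ends of that path, and we
arrange for these to correspond to the independent sets of an auxiliary graph.
We then attach long twist regions, which turn dot operators into a
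differential. This places the cohomology of the independence complex of an
arbitrary planar graph in the Khovanov homology. By a theorem of Skwarski, that
cohomology can be any given group. Dot operators were used to create torsion
in~\cite{MS,Kegel}, and independence complexes entered Khovanov homology, in a
different way, in~\cite{GMS}. The width bound for almost alternating diagrams
goes back to~\cite{AP}.

Section~\ref{sec:tools} fixes notation and establishes general facts about
graphs with one negative path. In Section~\ref{sec:patterns} we construct the
links and deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:key}. That lemma is
proved in Section~\ref{sec:lemma-proof}.

\section{Definitions and basic ingredients}\label{sec:tools}

\subsection{Khovanov complex of a plane graph}\label{sec:complex}
Let $G\subset S^2$ be a connected graph each of whose edges is declared {\em
positive} or {\em negative}. It is the Tait graph of a diagram of a link
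$L(G)$, with one crossing for each edge and one arc for each {\em corner}, that
is, for each angle of a face at a vertex. A {\em state} $s$ is a set of edges.
These edges are {\em present} and the others are {\em absent}. The circles of
the corresponding resolution form the boundary of a regular neighborhood of the
spanning subgraph $s$. We choose the crossings so that the $0$-resolution of a
positive edge is ``absent'' and the $0$-resolution of a negative edge is
``present''. If all the edges are positive, the diagram is alternating.

A {\em generator} of the Khovanov complex $\CalC(G)$ is a state with each circle
labeled by $1$ or $X$ from $A=\Z[X]/X^2$. The differential $d$ changes one
$0$-resolution into a $1$-resolution and applies either the multiplication of
$A$ or the comultiplication $\Delta(1)=1\otimes X+X\otimes1$,
$\Delta(X)=X\otimes X$. To fix the signs, we order the edges and multiply by
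$-1$ for each earlier edge that is in the $1$-resolution. Reordering amounts to
changing the signs of some generators.

We grade a generator with underlying state $s$ by
\begin{equation}\label{eq:gradings}
\begin{split}
i&=\#\{\text{present positive edges}\}-\#\{\text{present negative edges}\},\\
\delta&=1+\#\{\text{labels }1\}-b_1(s)-\#\{\text{absent negative edges}\},
\end{split}
\end{equation}
where $b_1$ is the first Betti number. Since $s$ has
$\#\{\text{vertices}\}-|s|+2b_1(s)$ circles, $i$ and $2\delta$ agree up to
overall shifts with the usual gradings $i$ and $j-2i$. So $\delta$ numbers the
diagonals. {\em From now on, all bidegrees are $(i,\delta)$.} The differential
has bidegree $(1,-1)$, and its homology is denoted by $\CalH^{i,\delta}(G)$.

For a corner $c$, the {\em dot} $x_c$ multiplies the label of the circle through
$c$ by $X$. It is a chain map of bidegree $(0,-1)$. The image of the dot at a
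chosen base corner is the reduced complex $\tC(G)\subset\CalC(G)$, with homology
$\tH(G)$. The quotient $\CalC(G)/\tC(G)$ is a copy of $\tC(G)$ with $\delta$
raised by one.

Let $G'\subset G$ be a connected subgraph that contains all the negative edges.
The {\em deletion map} $\CalC(G)\to\CalC(G')$ kills a generator unless all the
edges outside $G'$ are absent and all the vertices outside $G'$ are labeled by
$X$, in which case it forgets these edges and vertices. It is a surjective chain
map of bidegree $(0,0)$ that commutes with the dots at the vertices of $G'$.

Invariance under the first Reidemeister move~\cite{Kh-Jones} takes the following
form. It holds for the reduced complexes as well if the base corner is not on
the kink.
\begin{enumerate}
\item[(K1)] The deletion map that removes a positive pendant edge and its free
end is a homotopy equivalence.
\item[(K2)] Attach a negative pendant edge and put it last in the order. The map
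that makes it absent and labels its free end by $1$ is a homotopy equivalence.
\item[(K3)] Attaching a positive loop that bounds an empty disk shifts the
homology by $(1,0)$.
\end{enumerate}

\subsection{Dots and twist regions}\label{sec:dots}
For an edge $e$, let $\chi_e$ be the map that changes the $1$-resolution at $e$
back to the $0$-resolution by multiplication or comultiplication, with the same
sign as in $d$, and that vanishes if $e$ is in the $0$-resolution. The maps
$\chi_e$ square to zero, anticommute with each other, commute with all the dots,
and satisfy
\begin{equation}\label{eq:chi}
d\chi_e+\chi_ed=x_c+x_{c'},
\end{equation}
where $c$ and $c'$ are corners adjacent to $e$ at different ends and on
different sides of it (see~\cite{HN,BS}). We write $x\simeq x'$ if
$x-x'=d\eta+\eta d$ for an integer combination $\eta$ of the maps $\chi_e$.

We also need the standard simplification of a twist region,
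see~\cite[Section~6.2]{Kh-Jones} and, in the local setting of~\cite{BN},
\cite{Thompson}.

\begin{prop}\label{prop:twist}
Attach to $G$, inside one of its faces, a path of $N$ positive edges that joins
corners $c$ and $c'$. If $N$ is even, then the Khovanov complex of the new graph
is homotopy equivalent to the total complex of
\[
\CalC(G)\xrightarrow{x_c-x_{c'}}\CalC(G)\xrightarrow{x_c+x_{c'}}\cdots
\xrightarrow{x_c-x_{c'}}\CalC(G)\lra\CalC(G^*).
\]
Here there are $N$ copies of $\CalC(G)$, differences and sums alternate, $G^*$
is obtained by contracting the new path, and the last map is a saddle. The
equivalence is supported near the path. In particular, it commutes with the dot
at the base corner and can be applied to several disjoint paths at once.
\end{prop}

\subsection{Graphs with one negative path}\label{sec:admissible}
For $\ell\ge0$ and $k\ge1$, let $T_{\ell,k}$ be the cycle made of a path of
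$\ell$ positive edges and a path of $k$ negative ones. It represents the closure
of the $2$-braid $\sigma^{-\ell}\sigma^k$. Let $u$ be the generator in which all
the edges are present and both circles are labeled by $X$. It has bidegree
$(\ell-k,0)$. This is the cycle of Plamenevskaya~\cite{Plam}, whose class is
preserved up to sign when $\sigma^{-1}\sigma$ is canceled. The homology of
$(2,m)$-torus links~\cite{Kh-Jones,Kh-patterns} therefore gives the following.
\begin{enumerate}
\item[(T1)] $\tH(T_{\ell,k})$ is free and is supported on $\delta\in\{0,1\}$.
If $\ell>k$, it is supported on $\delta=1$.
\item[(T2)] If $\ell\le k$, then $\tH^{i,0}(T_{\ell,k})=0$ for $i<\ell-k$, and
$\tH^{\ell-k,0}(T_{\ell,k})\cong\Z$ is generated by $[u]$.
\item[(T3)] The unreduced group $\CalH^{0,0}(T_{k,k})\cong\Z$ is generated by
$[u]$.
\end{enumerate}

\begin{defin}
A graph $G$ is {\em admissible} if its negative edges form a path of length
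$k\ge1$ from a vertex $P$ to a vertex $Q$ (possibly $P=Q$), the interior
vertices of this path have degree two, and removing the interior of the path
leaves a connected graph $G_+$. A {\em geodesic} is a shortest path from $P$ to
$Q$ in $G_+$. If the geodesics have length $\ell$, we put $n(G)=\ell-k$. The
base corner is always taken at $P$, next to the negative path.
\end{defin}

A geodesic $\gamma$ and the negative path form a copy of $T_{\ell,k}$. Denote by
$\varphi_\gamma:\CalC(G)\to\CalC(T_{\ell,k})$ the corresponding deletion map.

\begin{prop}\label{prop:admissible}
Let $G$ be admissible and $n=n(G)$. Then
\begin{enumerate}
\item for every $R$, the homology $\tH_R(G)$ is supported on
$\delta\in\{0,1\}$ and $\CalH_R(G)$ is supported on $\delta\in\{0,1,2\}$;
\item $\tH^{i,0}(G)=0$ for $i<n$;
\item if $n\le0$, then a class in $\tH^{n,0}(G)$ that is killed by
$\varphi_\gamma$ for every geodesic $\gamma$ is zero.
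\end{enumerate}
\end{prop}

\begin{proof}
The unreduced statement in (1) follows from the reduced one. For the rest we use
induction on the number of positive edges.

Suppose that every edge of $G_+$ is a loop or a bridge of $G_+$. Then there is
only one geodesic $\gamma$, and $G$ is obtained from $T_{\ell,k}$ by
successively attaching positive pendant edges and positive loops that bound
empty disks. Claims (1) and (2) follow from (K1), (K3), (T1) and (T2). If $G_+$
has a loop, then $\tH^{n,0}(G)=0$. Otherwise $\varphi_\gamma$ is a homotopy
equivalence. This gives~(3).

Now let $e$ be an edge of $G_+$ that is neither a loop nor a bridge. The graphs
$G/e$ and $G-e$ are admissible, with $n(G/e)\ge n-1$ and $n(G-e)\ge n$. The
generators in which $e$ is present span a subcomplex, and we get exact sequences
\[
\tH^{i-1,\delta}_R(G/e)\lra\tH^{i,\delta}_R(G)\lra\tH^{i,\delta}_R(G-e).
\]
They imply (1) and (2). Let $y$ be a class as in (3). Its image in
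$\tH^{n,0}(G-e)$ vanishes. Indeed, if $n(G-e)>n$, this follows from (2). If
$n(G-e)=n$, then the geodesics of $G-e$ are geodesics of $G$, and we use (3) for
$G-e$. So $y$ comes from some $y'\in\tH^{n-1,0}(G/e)$. By (2), we may assume
that $n(G/e)=n-1$. Every geodesic of $G/e$ then has the form $\gamma/e$ for a
geodesic $\gamma$ of $G$ that contains $e$. The class $\varphi_\gamma(y)=0$ is
the image of $\varphi_{\gamma/e}(y')$ under the map
$\tH^{n-1,0}(T_{\ell-1,k})\to\tH^{n,0}(T_{\ell,k})$. This map takes $[u]$ to
$\pm[u]$, so it is an isomorphism by (T2). Hence $y'=0$ by (3) for $G/e$.
\end{proof}

For a geodesic $\gamma$, let $u_\gamma\in\tC^{n(G),0}(G)$ be the generator whose
present edges are those of $\gamma$ and all the negative ones, and whose circles
are all labeled by $X$. Clearly,
\begin{equation}\label{eq:phi-u}
\varphi_\gamma(u_\gamma)=u,\qquad
\varphi_\gamma(u_{\gamma'})=0\quad\text{for }\gamma'\ne\gamma.
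\end{equation}
If $G_+$ is {\em simple}, that is, has no loops or multiple edges, then no
positive edge outside $\gamma$ has both ends on $\gamma$. In this case every
term of $du_\gamma$ merges two circles, so $u_\gamma$ is a cycle. We call an
order of the edges {\em monotone} if every geodesic and the negative path,
traversed from $P$ to $Q$, meet their edges in increasing order, and the
negative edges come last. For such an order, all the maps $\varphi_\gamma$ have
the same target, signs included.

\begin{lem}\label{lem:sum}
Let $G$ be an admissible graph with a monotone order. If $G_+$ is simple and
$n(G)=1$, then $\sum_\gamma u_\gamma$ is a boundary in $\tC(G)$.
\end{lem}

\begin{proof}
Form $G'$ by lengthening the negative path by one edge $e$ at $Q$, so that
$n(G')=0$. Let $\omega\in\tC^{0,0}(G')$ be the generator in which all the edges
are absent, the vertices of $G_+$ are labeled by $X$, and the interior vertices
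of the negative path are labeled by $1$. It is a cycle. Every $\varphi_\gamma$
takes it to the similarly defined generator $\omega_T$ of
$\tC(T_{\ell,\ell})$.

The generators of $\tC(T_{\ell,\ell})$ in which $e$ is absent span a subcomplex.
It is the reduced complex of a tree, and its homology is generated by
$[\omega_T]$ according to (K1) and (K2). The quotient is $\tC(T_{\ell,\ell-1})$,
with $\delta$ unchanged, and has no homology on $\delta=0$ by (T1). Therefore
$[\omega_T]$ generates $\tH^{0,0}(T_{\ell,\ell})$, that is, $[\omega_T]=\pm[u]$.

By~\eqref{eq:phi-u} and Proposition~\ref{prop:admissible}(3), we have
$[\omega]=\pm\sum_\gamma[u_\gamma]$ in $\tH(G')$. It remains to project onto the
quotient of $\tC(G')$ in which $e$ is present. This quotient is $\tC(G)$, and
the projection kills $\omega$ and takes $u_\gamma$ to $u_\gamma$.
\end{proof}

\section{From independence complexes to Khovanov homology}\label{sec:patterns}

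\subsection{Patterns}
A set of vertices of a graph is {\em independent} if no two of them are
adjacent. The independent sets are the simplices of the {\em independence
complex}. We rely on the following result.

\begin{thm}[{Skwarski, see~\cite[Theorem~7.3]{Barmak}}]\label{thm:Skwarski}
For every finite simplicial complex $Y$ there is a finite planar graph whose
independence complex is homotopy equivalent to an iterated suspension of $Y$.
\end{thm}

\begin{defin}
A {\em pattern} $(\Gamma,\Pi)$ is a finite simple graph $\Gamma$ with vertex set
$V$ together with a family $\Pi$ of disjoint two-element subsets of $V$, called
{\em pairs}. A set $I\subset V$ is {\em allowed} if it is independent and meets
every pair.

In the exterior algebra on $V$, take the span of the monomials that meet every
pair and factor out those that are not independent. Left multiplication by
$\sum_{v\in V}v$ defines a differential $\partial$ on the result. We denote this
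complex by $\CalK(\Gamma,\Pi)$. It has one basis element $[I]$ of degree $|I|$
for each allowed set $I$.
\end{defin}

In particular, $H^n(\CalK(\Gamma,\varnothing))$ is the reduced cohomology of the
independence complex of $\Gamma$ in degree $n-1$.

\begin{lem}\label{lem:cut}
Let $vv'$ be an edge of a pattern $(\Gamma,\Pi)$. Form $(\Gamma',\Pi')$ by
removing this edge and adding two vertices $a$ and $a'$, two edges $va$ and
$v'a'$, and the pair $\{a,a'\}$. Then
$H^{n+1}(\CalK(\Gamma',\Pi'))\cong H^n(\CalK(\Gamma,\Pi))$ for all $n$.
\end{lem}

\begin{proof}
An allowed set of the new pattern contains $a$ or $a'$, so it cannot contain
both $v$ and $v'$. Hence its intersection $I$ with $V$ is allowed in the old
pattern. Since $(a+a')^2=0$, the formula $[I]\mapsto[I]\wedge(a+a')$ defines a
chain map. Filter both complexes by $|I|$. If $I$ contains one of $v$ and $v'$,
then the part of the associated graded complex of $\CalK(\Gamma',\Pi')$ that
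lies over $I$ is a single copy of $\Z$. Otherwise it is a surjection
$\Z^2\to\Z$. In both cases its homology is $\Z$, generated by the image of
$[I]$. So our map is a quasi-isomorphism.
\end{proof}

\begin{defin}
A pattern is {\em flat} if it is presented as follows.
\begin{enumerate}
\item[(F1)] The vertices are closed intervals in $\R\subset\R^2$ with distinct
endpoints, each marked {\em upper} or {\em lower}. Intervals with the same mark
are disjoint. Two vertices are adjacent if and only if they intersect.
\item[(F2)] The two members of each pair have the same mark and are joined by an
arc in the corresponding half-plane. These arcs are disjoint.
\item[(F3)] The left endpoint of an interval that belongs to no pair lies in no
other interval.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:flat}
For every finitely generated abelian group $M$ there are a flat pattern
$(\Gamma,\Pi)$ and an integer $n\ge1$ with $H^n(\CalK(\Gamma,\Pi))\cong M$.
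\end{prop}

\begin{proof}
A suitable wedge $Y$ of $2$-spheres and Moore spaces has $H^2(Y)\cong M$. By
Theorem~\ref{thm:Skwarski}, there is a planar graph $\Gamma_0$ such that $M$ is
a cohomology group of $\CalK(\Gamma_0,\varnothing)$ in a positive degree. Embed
$\Gamma_0$ in $\R^2$. After an isotopy, its vertices lie on $\R$, the edges
leave every vertex into the upper half-plane, and elsewhere the edges cross $\R$
transversally in finitely many points. These points cut the edges into arcs,
each contained in one half-plane.

Replace each crossing point with a short upper interval and a short lower
interval that overlap. Replace each vertex $v$ with a short lower interval that
contains $\deg v$ disjoint upper intervals in its interior. Every end of every
arc now has its own interval, marked according to the half-plane of the arc.
Declare the two intervals at the ends of an arc to be a pair. The only unpaired
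intervals are the lower ones that replace the vertices of $\Gamma_0$, so the
pattern is flat. It is obtained from $(\Gamma_0,\varnothing)$ by applying the
operation of Lemma~\ref{lem:cut} once for each arc.
\end{proof}

\subsection{Proof of the main result}\label{sec:construction}
Fix a flat pattern $(\Gamma,\Pi)$ and $n\ge1$. We may assume that the endpoints
of the intervals are even integers lying strictly between $0$ and an even number
$\ell>n$. Put $k=\ell-n$ and regard $\R\cup\{\infty\}$ as the equator of $S^2$.
Let $G\subset S^2$ be the graph made of the following paths:
\begin{itemize}
\item the {\em spine} $[0,\ell]$, divided into $\ell$ positive edges, with ends
$P=0$ and $Q=\ell$;
\item the rest of the equator, divided into $k$ negative edges;
\item for each interval $a=[p,p']$ in $V$, a {\em detour} of $p'-p$ positive
edges from $p$ to $p'$, drawn close to the spine on the side given by the mark
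of $a$.
\end{itemize}
Denote by $e_a$ the first edge of the detour $a$ and by $v_a$ the end of $e_a$
that is not on the spine. The graph $G$ has one face $f_a$ between each detour
and the spine, and two {\em outer} faces, an upper and a lower one.

Next we attach {\em wires} to $G$. Each wire is a path of $N$ positive edges,
where $N$ is an even number greater than $\ell+|V|+1$. For each pair $\{a,b\}$,
a wire joins $v_a$ to $v_b$. For each unpaired interval $a=[p,p']$, a wire joins
$v_a$ to the vertex $p-1$ of the spine, which lies in no interval by (F3). In
both cases the wire runs in the outer face on the side of $a$. By (F2), the
wires can be drawn disjointly. Denote the resulting graph by $\hG$.

\begin{lem}\label{lem:key}
The cokernel of $\partial:\CalK^{n-1}(\Gamma,\Pi)\to\CalK^n(\Gamma,\Pi)$ is a
direct summand of one of the groups $\tH^{i,\delta}(\hG)$ and of one of the
groups $\CalH^{i,\delta}(\hG)$.
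\end{lem}

This lemma is the subject of Section~\ref{sec:lemma-proof}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the pattern and the integer $n$ from Proposition~\ref{prop:flat} and let
$L=L(\hG)$. Since $\CalK^n/\ker\partial$ is free, $M\cong H^n(\CalK)$ is a
direct summand of $\CalK^n/\partial\CalK^{n-1}$. So (3) follows from
Lemma~\ref{lem:key}. The graph $\hG$ is admissible, and
Proposition~\ref{prop:admissible}(1) gives~(2).

If $k=1$, the diagram of $\hG$ is almost alternating. For $k>1$, the negative
path represents a rational tangle with fraction $-\frac1k=-1+\frac{k-1}k$. By
Conway's classification of rational tangles (see~\cite{KL}), it can be replaced
with two parallel connections from $P$ to $Q$. The first is a single negative
edge. The second is a positive edge followed by $k-1$ parallel positive edges.
The new Tait graph has exactly one negative edge, which proves~(1).
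\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Apply Theorem~\ref{thm:main} to $M=\Z_{2^m}$ with $m\ge r$. The link has width
at most three over $\Z_2$ and has an element of order $2^r$ in its homology. The
$m$-th Bockstein differential is non-zero. On the other hand, Bar-Natan's
complex over $\Z_2$ splits into two copies of the reduced one~\cite{Wigderson},
and so does the Turner spectral sequence. The differential on its $t$-th page
raises $\delta$ by $t-1$. As the reduced homology lies on two adjacent
diagonals, this differential vanishes for $t\ge3$.
\end{proof}

Our construction leaves two questions unanswered.

\begin{question}
Does Theorem~\ref{thm:main} remain true if $L$ is required to be a knot?
\end{question}

\begin{question}
Does the first part of Conjecture~\ref{conj:width} hold for $r=2$?
\end{question}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma-proof}
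We keep the notation of Section~\ref{sec:construction} and write
$\CalK=\CalK(\Gamma,\Pi)$ and $K=\CalK^n/\partial\CalK^{n-1}$. Our plan is to
factor the identity map of $K$ through the reduced homology of $\hG$ and then
through the unreduced one.

\subsection{A model for the wires}
Define the {\em height} of a vertex of $G_+$ as its distance from $P$ in $G_+$.
Every edge of $G_+$ joins two consecutive heights, and the vertices of odd
height have degree two. We order the edges of $G_+$ by height, breaking ties
arbitrarily, and extend this to a monotone order on $G$. The geodesics of $G$
correspond to the independent sets $J$ of $\Gamma$: the geodesic $\gamma_J$
follows the detours from $J$ and otherwise stays on the spine. In particular,
$n(G)=n$. We abbreviate $u_{\gamma_J}$ and $\varphi_{\gamma_J}$ to $u_J$ and
$\varphi_J$.

Introduce an extra symbol $0$ and let $e_0$ be the first edge of the spine. For
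$a\in V\cup\{0\}$, consider the two corners adjacent to $e_a$ at its initial
vertex, and let $z_a$ be the dot at the corner above $e_a$ minus the dot at the
corner below it. The operator $z_a$ vanishes on every generator in which $e_a$
is absent, because the two corners then lie on the same circle. Let $x_\uparrow$
and $x_\downarrow$ be the dots at the upper and lower corners at $P$, so that
$z_0=x_\uparrow-x_\downarrow$. We take the upper one as the base corner.

Write the wire of a pair $\{a,b\}$ as $w=(a,b)$, in either order, and the wire
of an unpaired interval $a$ as $w=(a,0)$. Let $\rho_w^-$ and $\rho_w^+$ be the
difference and the sum of the dots at the two corners of $G$ where $w$ is
attached.

\begin{lem}\label{lem:rho}
Let $w=(a,b)$, possibly with $b=0$. For a suitable choice of the sign of the
difference, $\rho_w^-\simeq z_a-z_b$. On $\tC(G)$, the operator $\rho_w^+$ is
homotopic to an integer combination of $z_a$, $z_b$ and $z_0$.
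\end{lem}

\begin{proof}
Apply~\eqref{eq:chi} to the two edges at a vertex of odd height. It shows that
the dots at all the corners of a face $f$ at vertices of even height are
equivalent under $\simeq$. Denote any of them by $x_f$. It also shows that if a
vertex of odd height separates faces $f$ and $f'$, then the dot at its corner in
$f'$ is equivalent to $-x_f$.

Suppose that $w$ lies in the upper outer face. The dot at an end $v_a$ of $w$ is
equivalent to $-x_{f_a}\simeq z_a-x_\uparrow$, and the dot at an end on the
spine is equivalent to $-x_\downarrow=z_0-x_\uparrow$. For a wire in the lower
outer face, the corresponding expressions are $-z_a-x_\downarrow$ and
$-z_0-x_\downarrow$. Both claims follow, because $x_\uparrow=0$ and
$x_\downarrow=-z_0$ on $\tC(G)$.
\end{proof}

Order the set $W$ of wires. Consider the complex
$\CalD=\bigoplus_\alpha\theta^\alpha\otimes\CalC(G)$, where $\alpha$ runs over
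the functions $W\to\{0,1,2,\dots\}$, with the differential
\begin{equation}\label{eq:D}
D(\theta^\alpha\otimes y)=(-1)^{|\alpha|}\theta^\alpha\otimes dy+
\sum_{w\in W}(-1)^{\sum_{w'<w}\alpha(w')}\,
\theta^{\alpha+1_w}\otimes\rho_w^{\pm}y.
\end{equation}
Here $|\alpha|=\sum_w\alpha(w)$ is the {\em wire degree}, $1_w$ is the indicator
function of $w$, and we use $\rho_w^-$ if $\alpha(w)$ is even and $\rho_w^+$ if
it is odd. The symbol $\theta^\alpha$ has bidegree $(|\alpha|,0)$. Let
$\tD\subset\CalD$ be the subcomplex built from $\tC(G)$.

By Proposition~\ref{prop:twist}, $\CalC(\hG)$ is homotopy equivalent, up to a
grading shift, to a complex that differs from $\CalD$ only in terms with some
$\alpha(w)\ge N$. Such terms have homological degree at least $N-k>n+|W|+1$. The
same holds for $\tC(\hG)$ and $\tD$. So $\CalD$ and $\tD$ compute $\CalH(\hG)$
and $\tH(\hG)$ in homological degrees up to $n+|W|$.

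For an allowed set $I$, let $S(I)$ be the set of wires both of whose entries
belong to $I\cup\{0\}$. We identify it with its indicator function. Note that
$|S(I)|=|I|-|\Pi|$. If $J$ and $I=J\sqcup\{c\}$ are allowed, then
$S(I)=S(J)\sqcup\{w\}$, where $w$ is the wire that has $c$ as an entry. In this
situation put
\[
\varepsilon(J,I)=\pm(-1)^{\#\{w'\in S(J)\,:\,w'<w\}},
\]
with the plus sign if $c$ is the first entry of $w$ and the minus sign if it is
the second. We may assume that the differential of $\CalK$ is
\begin{equation}\label{eq:partial}
\partial[J]=\sum_I\varepsilon(J,I)[I].
\end{equation}
Indeed, order $V$ wire by wire, first entries before second ones. The sign
coming from the exterior algebra is then $(-1)^{\pi_w}\varepsilon(J,I)$, where
$\pi_w$ is the number of pairs among the wires preceding $w$. The extra factor
disappears when each $[I]$ is multiplied by $\prod_{w\in S(I)}(-1)^{\pi_w}$.

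Put $t=n-|\Pi|$. We may assume that $0\le t\le|W|$, since otherwise $K=0$. It
suffices to construct homomorphisms
\begin{equation}\label{eq:plan}
K\stackrel{\iota}{\lra}H^{n+t,0}(\tD)\lra H^{n+t,0}(\CalD)
\stackrel{\Phi}{\lra}K
\end{equation}
whose composition is the identity, the middle one being induced by inclusion.

\subsection{Construction of $\iota$}
For $I\subset V$, let
\[
\xi_I=\sum_{J\supset I}u_J\in\tC^{n,0}(G),
\]
where $J$ runs over independent sets. Thus $\xi_I=0$ if $I$ is not independent.
Every $\xi_I$ is a cycle and is killed by all the dots. We agree that
$\xi_{I\cup\{0\}}=\xi_I$.

\begin{lem}\label{lem:g}
Let $J$ be an independent set with $|J|=n-1$. Then $[\xi_J]=0$ in $\tH(G)$, and
there is a cycle $g_J\in\tC^{n,1}(G)$ such that
$[z_ag_J]=[\xi_{J\cup\{a\}}]$ in $\tH(G)$ for all $a\in V\cup\{0\}$.
\end{lem}

\begin{proof}
Let $G_J$ be obtained from $G$ by contracting the edges $e_a$ with $a\in J$.
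Every cycle of $G_+$ contains at least two edges of the spine and at least one
whole detour. It keeps at least three edges after the contraction, so $(G_J)_+$
is simple. The geodesics of $G_J$ are the images of the $\gamma_{J'}$ with
$J'\supset J$, and $n(G_J)=1$.

The generators of $\tC(G)$ in which the contracted edges are present span a
subcomplex isomorphic to $\tC(G_J)$. The isomorphism multiplies a generator by
$-1$ for each choice of a contracted edge and a later non-contracted edge in the
$1$-resolution. This sign is the same for all $u_{J'}$ with $J'\supset J$,
because every geodesic has exactly one edge at each height. By
Lemma~\ref{lem:sum}, we have $\xi_J=dy$ for some $y\in\tC^{n-1,1}(G)$.

To construct $g_J$, we use Bar-Natan's deformation~\cite{BN} of the Khovanov
complex. It is defined by the algebra $\Z[h,X]/(X^2-hX)$ with
$\Delta(1)=1\otimes X+X\otimes1-h\,1\otimes1$ and $\Delta(X)=X\otimes X$, where
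$h$ has bidegree $(0,-1)$. The generators with the base circle labeled by $X$
span a complex $(\tC_h,d_h)$ of free $\Z[h]$-modules, on which the dots act as
chain maps. Setting $h=0$ recovers $\tC(G)$ and its dots.

We lift each $u_I$ to a cycle $\hat u_I\in\tC_h$ in the manner of
Lee~\cite{Lee}. The state of $u_I$ has two long circles, above and below
$\gamma_I$, and one small circle around each vertex of $G_+$ that is not on
$\gamma_I$. Label the upper long circle by $X$ and the lower one by $X-h$. Label
a vertex above $\gamma_I$ by $X$ if its height is even and by $X-h$ if it is
odd, and use the opposite rule below $\gamma_I$. An absent edge can meet
$\gamma_I$ only at a vertex of even height. Hence every edge in the
$0$-resolution joins a circle labeled by $X$ to a circle labeled by $X-h$, and
$d_h\hat u_I=0$. Since $X\cdot X=hX$ and $X(X-h)=0$, we have
$z_a\hat u_I=h\hat u_I$ for $a\in I\cup\{0\}$, while $z_a\hat u_I=0$ for all
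other $a$. So the corresponding lifts $\hat\xi_I$ of the $\xi_I$ satisfy
\[
z_a\hat\xi_J=h\,\hat\xi_{J\cup\{a\}}.
\]

Regard $y$ as a chain in $\tC_h$. Then $\hat\xi_J-d_hy=h\hat g$, where $\hat g$
is a $d_h$-cycle of bidegree $(n,1)$. Let $g_J$ be its reduction modulo $h$. In
$\tC(G)$ we have $dz_ay=z_a\xi_J=0$, so $z_ay$ is a cycle of bidegree $(n-1,0)$.
It is a boundary by Proposition~\ref{prop:admissible}(2). Therefore
$z_ay=d_hy'+hy''$ in $\tC_h$ for some $y'$ and $y''$, and
\[
h\,z_a\hat g=z_a\hat\xi_J-d_hz_ay=h\bigl(\hat\xi_{J\cup\{a\}}-d_hy''\bigr).
\]
We cancel $h$ and then set $h=0$.
\end{proof}

For an allowed set $I$ with $|I|=n$, put $\iota[I]=\theta^{S(I)}\otimes\xi_I$.
This is a cycle of $\tD$ of bidegree $(n+t,0)$. We have to check that
$\iota\partial[J]$ is a boundary for every allowed $J$ with $|J|=n-1$.

Consider the terms of $D(\theta^{S(J)}\otimes g_J)$. If $w=(a,b)$ belongs to
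$S(J)$, then $z_a$, $z_b$ and $z_0$ all take $[g_J]$ to $[\xi_J]=0$. Hence
$[\rho_w^+g_J]=0$ by Lemma~\ref{lem:rho}. If $w\notin S(J)$, then
\[
[\rho_w^-g_J]=[\xi_{J\cup\{a\}}]-[\xi_{J\cup\{b\}}].
\]
In this case exactly one entry of $w$ lies in $J\cup\{0\}$, and its term
vanishes. Comparing with~\eqref{eq:partial}, we see that the $D$-cycle
$D(\theta^{S(J)}\otimes g_J)-\iota\partial[J]$ has wire degree $t$ and that all
of its coefficients are $d$-boundaries. So it is homologous to a cycle of
bidegree $(n+t,0)$ whose terms have wire degree greater than $t$.

Any such cycle is a boundary. Indeed, its coefficients in the lowest wire degree
are $d$-cycles of bidegree $(i,0)$ with $i<n$. They are $d$-boundaries by
Proposition~\ref{prop:admissible}(2), so we can raise the lowest wire degree by
subtracting a $D$-boundary. The process ends with zero because $\tC(G)$ vanishes
for $i<-k$. Thus $\iota$ is well defined on $K$.

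\subsection{Construction of $\Phi$}
Let $T=T_{\ell,k}$ and identify its positive path with $[0,\ell]$ by means of
the height. Let $z$ be the upper dot minus the lower dot at a vertex of this
path. It vanishes on a generator unless all the edges of $T$ are present, and
therefore it does not depend on the vertex. For an independent set $J$, we have
$\varphi_Jz_a=z\varphi_J$ if $a\in J\cup\{0\}$ and $\varphi_Jz_a=0$ otherwise.
For an independent set $I$, define a chain map
\[
\psi_I=\sum_{J\subset I}(-1)^{|I|-|J|}\varphi_J:\CalC(G)\lra\CalC(T).
\]
Splitting the sum according to whether $a\in J$, we obtain
\begin{equation}\label{eq:psi-z}
\psi_Iz_0=z\psi_I,\qquad
\psi_Iz_a=z\psi_I+z\psi_{I\setminus\{a\}}\quad\text{for }a\in I.
\end{equation}
Moreover, \eqref{eq:phi-u} implies that
\begin{equation}\label{eq:psi-xi}
\psi_I(\xi_I)=u,\qquad
\psi_I(\xi_{I'})=0\quad\text{if }|I'|=|I|\text{ and }I'\ne I.
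\end{equation}

Call a generator of $\CalC(T)$ {\em blank} on an interval $a\in V$ if all the
edges in $a$ are absent and all the interior vertices of $a$ are labeled by $X$.
Let $\CalB_I\subset\CalC(T)$ be spanned by the generators that are not blank on
any $a\in I$.

\begin{lem}\label{lem:beta}
Let $I$ be an independent set with $|I|=n$. Then $\CalB_I$ is a subcomplex that
contains the images of $\psi_I$ and $z$. There is a homomorphism
$\beta_I:\CalB_I\to\Z$, supported in bidegree $(n,0)$, such that $\beta_Id=0$
and $\beta_I(u)=1$.
\end{lem}

\begin{proof}
Let $\kappa_a$ be the deletion map that removes the interior of $a$ from $T$.
Then $\CalB_I=\bigcap_{a\in I}\ker\kappa_a$ is a subcomplex. For
$J\subset I\setminus\{a\}$, the maps $\kappa_a\varphi_J$ and
$\kappa_a\varphi_{J\cup\{a\}}$ are deletion maps onto the same subgraph of $G$.
They are therefore equal, and $\kappa_a\psi_I=0$. The claim about $z$ is clear.

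Let $\CalB_I'\subset\CalB_I$ be spanned by the generators in which the first
edge of every $a\in I$ is present. We claim that this inclusion is a
quasi-isomorphism. The intervals in $I$ are disjoint, and we impose the new
conditions on them one at a time. The quotient at the step that concerns $a$ is
spanned by generators that are not blank on $a$, but have the first edge of $a$
absent. The other edges of $a$ then form a pendant path. Filter this quotient by
the number of edges outside $a$ that are in the $1$-resolution. The associated
graded complex is a direct sum of copies of the kernel of the deletion map that
removes this pendant path from a single circle. By (K1), that kernel is acyclic.
This proves the claim.

Since $\ell-n=k$, the complex $\CalB_I'$ is isomorphic to $\CalC(T_{k,k})$ with
$i$ raised by $n$, and $u$ corresponds to $\pm u$. By (T3),
$H^{n,0}(\CalB_I)\cong\Z$ is generated by $[u]$. This defines $\beta_I$ on the
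cycles. It extends to all the chains, since the cycles form a direct summand.
\end{proof}

The only generator of bidegree $(n,0)$ with all the edges present is $u$. So for
$y\in\CalC(T)$, the number $\beta_I(zy)$ is the coefficient of $u$ in $zy$. It
does not depend on $I$, and we denote it by $\lambda(y)$.

The terms of $\CalD$ with some $\alpha(w)\ge2$ span a subcomplex. The quotient
is $\Lambda\otimes\CalC(G)$ with the differential $D'=d+\sum_w\theta_w\rho_w^-$.
Here $\Lambda$ is the exterior algebra on variables $\theta_w$, which
anticommute with $d$ and with the maps $\chi_e$. On the same group, consider the
differential
\[
D''=d+\sum_{w=(a,b)}\theta_w(z_a-z_b).
\]
By Lemma~\ref{lem:rho}, $\rho_w^--(z_a-z_b)=d\eta_w+\eta_wd$, where $\eta_w$ is
a combination of the $\chi_e$. The operators $\theta_w\eta_w$ commute with each
other, with the variables $\theta_{w'}$ and with the dots, and
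$[d,\theta_w\eta_w]=-\theta_w(d\eta_w+\eta_wd)$. Hence the automorphism
$E=\prod_w(1+\theta_w\eta_w)$ satisfies $D'E=ED''$. Composing the quotient map
with $E^{-1}$, we get a chain map
\[
F:\CalD\lra(\Lambda\otimes\CalC(G),D'').
\]
For $S\subset W$, it sends $\theta^S\otimes y$ to itself plus terms of higher
wire degree.

Now define $\Psi:\Lambda\otimes\CalC(G)\to\CalK^n$ by
\[
\Psi(\theta^S\otimes y)=\sum_{S(I)=S}\beta_I(\psi_Iy)\,[I],
\]
where $I$ runs over allowed sets of size $n$. Let us compute $\Psi D''$. The
term with $d$ contributes nothing, because $\beta_I\psi_Id=\beta_Id\psi_I=0$. If
$w=(a,b)\in S(I)$, then~\eqref{eq:psi-z} gives
\[
\beta_I\psi_I(z_a-z_b)y=
\lambda(\psi_{I\setminus\{a\}}y)-\lambda(\psi_{I\setminus\{b\}}y),
\]
where the last term is omitted if $b=0$. The sets that occur on the right are
exactly the allowed sets $J\subset I$ of size $n-1$ with
$S(J)=S(I)\setminus\{w\}$. Taking into account the sign of $\theta_w\theta^S$
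and using~\eqref{eq:partial}, we find that
\[
\Psi D''(\theta^S\otimes y)
=\sum_{S(J)=S}\lambda(\psi_Jy)\sum_I\varepsilon(J,I)[I]
=\partial\Bigl(\sum_{S(J)=S}\lambda(\psi_Jy)\,[J]\Bigr),
\]
where $J$ runs over allowed sets of size $n-1$. Thus $\Psi F$ takes boundaries
into $\partial\CalK^{n-1}$ and induces a homomorphism
$\Phi:H^{n+t,0}(\CalD)\to K$.

Finally, $\Psi$ vanishes outside wire degree $t$. So for an allowed set $I$ of
size $n$, formula~\eqref{eq:psi-xi} yields
\[
\Psi F(\iota[I])=\Psi(\theta^{S(I)}\otimes\xi_I)=\beta_I(u)\,[I]=[I].
\]
The composition~\eqref{eq:plan} is the identity, and $K$ is a direct summand of
both groups in the middle.\qed

\end{document}
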